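# A short proof of the almost sure invariance principle for the empirical Kantorovich distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedecker and Merlevède proved an almost sure invariance principle for the Kantorovich distance between the empirical and marginal distributions of a strongly mixing sequence. Almost all of their proof is spent on a coboundary that is only known to be integrable. We show that it suffices to control this coboundary at the perfect squares, where the Borel–Cantelli lemma applies. A deterministic inequality then fills the gaps. The argument also proves the theorem under a weaker dependence assumption. It shares one quoted result with the original proof, the invariance principle for stationary martingales, and an appendix proves that result from textbook facts.

## 1. Introduction

Let $(X_k)_{k\in\mathbb Z}$ be a strictly stationary real sequence with marginal law $\mu$ and distribution function $F$. Put
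$$H(t)=P(|X_0|>t),\qquad \mathcal F_n=\sigma(X_k:k\le n),\qquad \ell_n=\sqrt{n\log\log n}\quad(n\ge3).$$
Throughout, $\|\cdot\|$ is the norm of $L^1=L^1(\mathbb R,dt)$. Define
$$Y_k(t)=\mathbf 1_{X_k\le t}-F(t),\qquad S_n=Y_1+\dots+Y_n .$$
If $\mu_n$ is the empirical measure of $X_1,\dots,X_n$, then $nW_1(\mu_n,\mu)=\|S_n\|$.

We use Rosenblatt's mixing coefficients $\alpha(k)$ and the weaker coefficients $\tilde\alpha(k)$ used in [DM17]:
$$\alpha(k)=\sup_{A\in\mathcal F_0,\ B\in\sigma(X_i:\,i\ge k)}|P(A\cap B)-P(A)P(B)|,\qquad
\tilde\alpha(k)=\sup_t E\big|E(Y_k(t)\mid\mathcal F_0)\big| .$$

**Theorem.** Assume that
$$\int_0^\infty\Big(\sum_{k\ge0}\alpha(k)\wedge H(t)\Big)^{1/2}dt<\infty, \tag{1}$$
or, more generally, that
$$(X_k)\text{ is ergodic and }\int_0^\infty\Big(\sum_{k\ge0}\tilde\alpha(k)\wedge H(t)\Big)^{1/2}dt<\infty. \tag{2}$$
Then, on an enlarged probability space, there are i.i.d. centered Gaussian $L^1$-valued variables $(Z_k)_{k\ge1}$ with covariance
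$$\Gamma(f,g)=\sum_{k\in\mathbb Z}\iint f(t)g(s)\operatorname{Cov}(\mathbf 1_{X_0\le t},\mathbf 1_{X_k\le s})\,ds\,dt\qquad(f,g\in L^\infty)$$
such that
$$\Big\|S_n-\sum_{k=1}^nZ_k\Big\|=o(\ell_n)\quad\text{a.s.}$$
In particular,
$$nW_1(\mu_n,\mu)-\int\Big|\sum_{k=1}^nZ_k(t)\Big|\,dt=o\big(\sqrt{n\log\log n}\big)\quad\text{a.s.}$$

### Previous results

For i.i.d. variables, (1) reduces to $\int_0^\infty\sqrt H<\infty$. Del Barrio, Giné and Matrán [BGM] showed that this is necessary and sufficient for the weak convergence of $\sqrt n\,W_1(\mu_n,\mu)$. Dedecker and Merlevède [DM17] proved this weak convergence under (2). Cuny [C] proved the almost sure invariance principle for ergodic sequences under the more restrictive condition
$$\sum_{k\ge0}(k+1)^{-1/2}\int_0^\infty\sqrt{\tilde\alpha(k)\wedge H(t)}\,dt<\infty .$$

Under (1), the theorem is the main result of Dedecker and Merlevède [DM23, Theorem 2.1]. Theirs is the only earlier proof I know of. It takes from [DM17] a decomposition
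$$S_n=M_n+A_0-A_n,$$
with $M_n$ a martingale and $A_n$ stationary and integrable, and applies Cuny's martingale theorem to $M_n$. The difficulty is to show that $\|A_n\|=o(\ell_n)$. For this, [DM23] uses:

- a new bounded law of the iterated logarithm for $W_1$, proved by quantile truncation, blocking, Rio's coupling lemma and Rosenthal's inequality with sharp growth of the constants;
- the compact law of the iterated logarithm for dependent Hilbert-valued sequences [DM10], together with an argument from its proof;
- a splitting of the real line and a finite-dimensional approximation.

### What is new

We replace all three items by one observation. Integrability alone gives $\|A_{j^2}\|=O(j)$ almost surely, so the theorem holds along the squares. Consecutive squares are only $O(j)$ apart. Over such an interval, every increment of $S_n$ is bounded in norm by the increment between the two endpoints plus $O(j)$ (Lemma 2). Hence the theorem holds for all $n$.

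We also prove the decomposition and identify its covariance directly, using an elementary identity (Lemma 1). No result of [DM10], [DM17] or [DM23] is used. In particular, we neither need nor reprove the auxiliary series estimate [DM23, Proposition 2.1].

Since Rio's coupling is no longer needed, neither is Rosenblatt mixing. The almost sure invariance principle therefore holds under (2), which is exactly the hypothesis of the central limit theorem in [DM17]. This contains both the result of [DM23] and the result of Cuny stated above.

**Credits.** The martingale–coboundary method is Gordin's; see [EJ] for square integrability of the martingale in the $L^1$ setting. Volný and Samek [VS] and Giraudo [G] control real coboundaries along sparse sets of times, filling the gaps by moment assumptions on the increments. For a merely integrable transfer function, no finite moment of the increments suffices [G]. We fill the gaps by positivity instead, in the spirit of Etemadi's proof of the strong law [E].

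## 2. Preliminaries

We work on $\mathbb R^{\mathbb Z}$ with its shift $T$. Conditional expectations are computed with regular conditional probabilities, so they are jointly measurable in $(\omega,t)$. Statements about a fixed $t$ are meant for almost every $t$.

For an $L^1$-valued random variable $\xi$, put
$$N(\xi)=\int\big(E\,\xi(t)^2\big)^{1/2}dt .$$
Minkowski's inequality gives $E\|\xi\|^2\le N(\xi)^2$.

The following martingale theorem is [C, Proposition 3.3], which [DM23] also quotes. It involves neither mixing nor coboundaries. It is proved in the appendix.

**Theorem M.** Suppose that $T$ is ergodic. Let $D_k=D_0\circ T^k$ be $L^1$-valued and $\mathcal F_k$-measurable, with $E(D_k\mid\mathcal F_{k-1})=0$ and $N(D_0)<\infty$. Then, on an enlarged space, there are i.i.d. centered Gaussian $L^1$-valued variables $Z_k$, with the same covariance as $D_0$, such that $\|\sum_{k=1}^n(D_k-Z_k)\|=o(\ell_n)$ a.s.

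**Condition (1) implies (2).** We discard the trivial case $X_0=0$ a.s. Under (1), there is then some $t>0$ with $H(t)>0$ and $\sum_k\alpha(k)\wedge H(t)<\infty$. Hence $\sum_k\alpha(k)<\infty$, and the sequence is mixing, so ergodic. Taking $B=\{X_k\le t\}$ and $A=\{P(B\mid\mathcal F_0)>P(B)\}$ gives
$$E|E(Y_k(t)\mid\mathcal F_0)|=2\big(P(A\cap B)-P(A)P(B)\big)\le2\alpha(k).$$
Thus $\tilde\alpha(k)\le 2\alpha(k)$, and (2) holds.

**Two estimates.** From now on assume (2). The same argument gives $\sum_k\tilde\alpha(k)<\infty$. The function
$$v(t)=\Big(\sum_{k\ge0}\tilde\alpha(k)\wedge2H(|t|)\Big)^{1/2}$$
is therefore bounded and integrable on $\mathbb R$, so $\int v^2<\infty$. Since $E|Y_k(t)|=2F(t)(1-F(t))\le2H(|t|)$, we have
$$\sum_{k\ge0}E\big|E(Y_k(t)\mid\mathcal F_0)\big|\le v(t)^2. \tag{3}$$
The term $k=0$ shows that $\int F(1-F)<\infty$, that is, $c:=E|X_0|<\infty$.

Because $|Y_k(t)|\le1$, the quantity $|E\,Y_0(t)Y_k(s)|$ is bounded by each of $\tilde\alpha(|k|)$, $2H(|t|)$ and $2H(|s|)$. Hence
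$$\sum_{k\in\mathbb Z}|E\,Y_0(t)Y_k(s)|\le2\min\{v(t)^2,v(s)^2\}\le2v(t)v(s). \tag{4}$$

## 3. Proof of the theorem

**Lemma 1.** Let $a,a',d$ be integrable real random variables and let $y$ be bounded. Suppose that $a+d=a'+y$, that $a$ and $a'$ have the same law, and that $E(d\mid a)=0$. Then
$$E\,d^2=E(y^2+2a'y).$$

*Proof.* Let $\phi_r(x)=x^2$ for $|x|\le r$, and $\phi_r(x)=2r|x|-r^2$ otherwise. Since $\phi_r'$ is bounded, the hypotheses give
$$E\big[\phi_r(a+d)-\phi_r(a)-\phi_r'(a)d\big]=E\big[\phi_r(a'+y)-\phi_r(a')\big].$$
By Taylor's formula, the left integrand equals $2d^2\int_0^1(1-u)\mathbf 1_{|a+ud|\le r}\,du$. It increases to $d^2$ as $r\to\infty$. The right integrand tends to $y^2+2a'y$ and is dominated by $2|y|(|a'|+|y|)$. Apply monotone and dominated convergence. ∎

**Lemma 2.** For all integers $0\le p\le n\le q$,
$$\|S_n-S_p\|\le\|S_q-S_p\|+2c\,(q-p).$$

*Proof.* Put $h_x(t)=\mathbf 1_{x\le t}-\mathbf 1_{0\le t}$. Then $\|h_x\|=|x|$, and every $h_x$ is nonnegative on $(-\infty,0)$ and nonpositive on $[0,\infty)$. So the norm is additive on sums of these functions. Since $Y_k=h_{X_k}-Eh_{X_0}$ and $\|Eh_{X_0}\|\le c$, we get
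$$\|S_n-S_p\|-c(n-p)\ \le\sum_{p<k\le n}|X_k|\ \le\sum_{p<k\le q}|X_k|\ \le\ \|S_q-S_p\|+c(q-p).\qquad∎$$

### Step 1: the martingale

By (3), the series
$$A_n=\sum_{k>n}E(Y_k\mid\mathcal F_n)$$
converges in $L^1(P\otimes dt)$. It defines a stationary adapted sequence with $E\|A_0\|<\infty$. Put $D_n=Y_n+A_n-A_{n-1}$ and $M_n=D_1+\dots+D_n$. Then $E(D_n\mid\mathcal F_{n-1})=0$ and
$$S_n=M_n+A_0-A_n. \tag{5}$$

Apply Lemma 1 to the identity $A_0(t)+D_1(t)=A_1(t)+Y_1(t)$. With (3), it gives
$$E\,D_1(t)^2=E\big[Y_1(t)^2+2A_1(t)Y_1(t)\big]\le2v(t)^2 ,$$
so $N(D_1)<\infty$. Now apply Lemma 1 to the sum of the identities at $t$ and at $s$, and subtract the two individual formulas. This gives
$$E\,D_1(t)D_1(s)=E\big[Y_1(t)Y_1(s)+Y_1(t)A_1(s)+A_1(t)Y_1(s)\big]=\sum_{k\in\mathbb Z}E\,Y_0(t)Y_k(s).$$
By (4) and Fubini's theorem, $D_1$ has covariance $\Gamma$.

Theorem M now provides i.i.d. centered Gaussian variables $Z_k$ with covariance $\Gamma$ whose sums $G_n=Z_1+\dots+Z_n$ satisfy
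$$\|M_n-G_n\|=o(\ell_n)\quad\text{a.s.} \tag{6}$$

### Step 2: the squares

By stationarity, $\sum_{j\ge1}P(\|A_{j^2}\|>j)\le E\|A_0\|<\infty$. So almost surely $\|A_{j^2}\|\le j$ for all large $j$. Since $j=o(\ell_{j^2})$, relations (5) and (6) give
$$\Delta_j:=\|S_{j^2}-G_{j^2}\|=o(\ell_{j^2})\quad\text{a.s.} \tag{7}$$

### Step 3: between the squares

Let $B_j=\sum_{j^2<k\le(j+1)^2}\|Z_k\|$. This is a sum of $2j+1$ i.i.d. variables, which have all moments by Fernique's theorem. Hence $EB_j=O(j)$ and $E(B_j-EB_j)^4=O(j^2)$. It follows that $P(B_j>EB_j+j)=O(j^{-2})$, so $B_j=O(j)$ a.s.

Let $j^2\le n\le(j+1)^2$. By Lemma 2,
$$\|S_n-S_{j^2}\|\le\|S_{(j+1)^2}-S_{j^2}\|+2c(2j+1)\le\Delta_j+\Delta_{j+1}+B_j+2c(2j+1).$$
Also $\|G_n-G_{j^2}\|\le B_j$. Therefore, by (7),
$$\|S_n-G_n\|\le2\Delta_j+\Delta_{j+1}+2B_j+2c(2j+1)=o(\ell_n)\quad\text{a.s.}$$
The assertion about $W_1$ follows from $\big|\|S_n\|-\|G_n\|\big|\le\|S_n-G_n\|$. The theorem is proved. ∎

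## Appendix. Proof of Theorem M

A reader who accepts Theorem M, as [DM23] does, can stop here. This appendix removes that citation too. Besides Birkhoff's theorem and the convergence of nonnegative supermartingales, it uses three textbook facts.

**(a) Martingale central limit theorem** ([HH, Corollary 3.1] with the Cramér–Wold device). Let $\xi_k$ be square-integrable martingale differences in $\mathbb R^r$. Suppose that, in probability,
$$\frac1m\sum_{k=1}^mE(\xi_k\xi_k^{\top}\mid\mathcal F_{k-1})\to\Sigma,\qquad \frac1m\sum_{k=1}^mE\big(|\xi_k|^2\mathbf 1_{|\xi_k|>\eta\sqrt m}\mid\mathcal F_{k-1}\big)\to0$$
for a deterministic $\Sigma$ and every $\eta>0$. Then $m^{-1/2}\sum_{k=1}^m\xi_k$ converges in law to $\mathcal N(0,\Sigma)$.

**(b) The quadratic Wasserstein distance $W_2$** [V, Theorem 6.9 and Corollary 5.22]. On a Polish space, weak convergence together with convergence of finite second moments implies convergence in $W_2$. Optimal couplings can be chosen measurably in a parameter.

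**(c) Transfer** [K, Theorem 6.10]. Given a law on a product of two Polish spaces whose first marginal is the law of $\xi$, there is a measurable $f$ such that $(\xi,f(\xi,U))$ has this law. Here $U$ is uniform on $[0,1]$ and independent of $\xi$.

The plan is classical: couple long blocks with Gaussian blocks, bound the error by an upper law of the iterated logarithm, and diagonalize. See [M], [B] and [DGM, Section 3]. Lemma 3 uses the method of mixtures for self-normalized martingales (see [PKL]). The conditional use of (a) in Lemma 4 is as in [DL].

**Lemma 3.** Let $(d_k)$ be stationary $L^1$-valued martingale differences for a stationary filtration $(\mathcal H_k)$, with $N:=N(d_1)<\infty$. Ergodicity is not assumed. Then
$$E\limsup_n\frac{\|d_1+\dots+d_n\|}{\ell_n}\le6N.$$

*Proof.* Put $w(t)=(E\,d_1(t)^2)^{1/2}$, and consider only those $t$ with $0<w(t)<\infty$. Set
$$x_k(t)=\frac{d_k(t)}{w(t)},\qquad s_n=\sum_{k=1}^nx_k,\qquad q_n=\sum_{k=1}^n\big(x_k^2+E(x_k^2\mid\mathcal H_{k-1})\big).$$
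For every real $x$ we have $e^{x-x^2}\le1+x+x^2$. Indeed, $e^x\le1+x+x^2$ for $x\le1$, and $e^{x-x^2}\le1$ for $x>1$. It follows that $\exp(\lambda s_n(t)-\lambda^2q_n(t))$ is a supermartingale for every real $\lambda$. Hence
$$\Lambda_n=\int w(t)\sum_{j\ge1}\sum_{\pm}j^{-2}\exp\big(\pm2^{-j}s_n(t)-4^{-j}q_n(t)\big)\,dt$$
is a nonnegative supermartingale with $\Lambda_0<\infty$. It is therefore bounded almost surely.

Put $Q_n=\int w\,q_n\,dt$. By Birkhoff's theorem, $Q_n/n$ converges a.s. to a variable $Q$ with $EQ=2N$.

Apply $u\le e^u$ to $u=2^{-j}|s_n(t)|-4^{-j}q_n(t)-2\log j$ and integrate against $w(t)\,dt$. For every $j\geq 1$, this gives
$$\|d_1+\dots+d_n\|\le2^{-j}Q_n+2^j(2N\log j+\Lambda_n).$$
Choose $j$ with $\ell_n/(2n)<2^{-j}\le\ell_n/n$. Then $\log j\sim\log\log n$, and
$$\frac{\|d_1+\dots+d_n\|}{\ell_n}\le\frac{Q_n}n+\frac{4N\log j+2\Lambda_n}{\log\log n}\longrightarrow Q+4N.\qquad∎$$

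Now let $D_k$ be as in Theorem M. Put $M_n=D_1+\dots+D_n$ and $\sigma(t)=(E\,D_0(t)^2)^{1/2}$. The case $\sigma=0$ is trivial, so by scaling assume $\int\sigma=1$.

Let $\mathbb H=L^2(\{\sigma>0\},dt/\sigma(t))$, with norm $|\cdot|$, and extend its elements by zero to $\mathbb R$. Then $E|D_0|^2=1$. By the Cauchy–Schwarz inequality,
$$\|x\|\le|x|,\qquad N(\xi)^2\le E|\xi|^2 \tag{8}$$
for $x\in\mathbb H$ and $\mathbb H$-valued $\xi$. The covariance operator of $D_0$ on $\mathbb H$ has trace $1$, so there is a centered Gaussian law $\gamma$ on $\mathbb H$ with this covariance. By (8), $\gamma$ is also a Gaussian law on $L^1$ with the covariance of $D_0$.

**Lemma 4.** Let $\varepsilon>0$, and let $U$ be uniform and independent of $(X_k)$. There are an integer $m$ and an $\mathcal F_m\vee\sigma(U)$-measurable vector $(Z_1,\dots,Z_m)$, of law $\gamma^{\otimes m}$ and independent of $\mathcal F_0$, such that
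$$E\,|M_m-(Z_1+\dots+Z_m)|^2\le\varepsilon^2m.$$

*Proof.* Let $\kappa_m$ be the conditional law of $M_m/\sqrt m$ given $\mathcal F_0$. We first find $m$ with $E\,W_2^2(\kappa_m,\gamma)\le\varepsilon^2$.

Choose a finite-rank orthogonal projection $\Pi$ on $\mathbb H$ with $E|D_0-\Pi D_0|^2\le\varepsilon^2/9$. The same bound holds for $M_m/\sqrt m$ and for a variable of law $\gamma$, since both have the covariance of $D_0$. Write $\kappa_m'$ and $\gamma'$ for the images of $\kappa_m$ and $\gamma$ under $\Pi$. By the triangle inequality, it suffices to show that $E\,W_2^2(\kappa_m',\gamma')\to0$ along a subsequence.

By Birkhoff's theorem, $\xi_k=\Pi D_k$ satisfies both conditions in (a) almost surely. For the second condition, the upper limit is at most $E\,|\xi_1|^2\mathbf 1_{|\xi_1|>K}$ for every integer $K$. Conditioning on $\mathcal F_0$ preserves almost sure statements, and it preserves conditional expectations given $\mathcal F_{k-1}$ for $k\ge1$. So (a) applies under almost every conditional law, and $\kappa_m'\to\gamma'$ weakly a.s.

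The second moment of $\kappa_m'$ is
$$b_m=E\Big(\frac1m\sum_{k=1}^m|\xi_k|^2\,\Big|\,\mathcal F_0\Big).$$
It converges to $E|\xi_1|^2$ in $L^1(P)$, hence a.s. along a subsequence. By (b), $W_2(\kappa_m',\gamma')\to0$ a.s. along that subsequence. The bound $W_2^2(\kappa_m',\gamma')\le2b_m+2$ gives uniform integrability, so the expectations tend to zero as well.

Fix the resulting $m$ and couple $\kappa_m$ optimally with $\gamma$, measurably in the past $(X_k)_{k\le0}$. This defines a joint law for the past, $M_m$ and a variable $\zeta$, with $E|M_m/\sqrt m-\zeta|^2\le\varepsilon^2$. The conditional law of $\zeta$ given the past is $\gamma$, so $\zeta$ is independent of the past. Given these variables, draw $(Z_1,\dots,Z_m)$ from $\gamma^{\otimes m}$ conditioned on having sum $\sqrt m\,\zeta$. This vector has law $\gamma^{\otimes m}$ and is independent of the past. By (c), it can be realized as a function of the past, $M_m$ and $U$. ∎

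*Proof of Theorem M.* Adjoin i.i.d. uniform variables $(U_k)_{k\in\mathbb Z}$ independent of $(X_k)$. Let $T$ shift both sequences, and put $\mathcal G_n=\sigma(X_k,U_k:k\le n)$.

For each $p\ge1$, apply Lemma 4 with $\varepsilon=4^{-p}$. Write $m=m_p$ for the block length, and use $U_m$ as the uniform variable. Shifting this block by $T^m,T^{2m},\dots$ produces a sequence $(Z_k^p)_{k\ge1}$. Its block indexed by $(im,(i+1)m]$ has law $\gamma^{\otimes m}$, is $\mathcal G_{(i+1)m}$-measurable, and is independent of $\mathcal G_{im}$.

Put $R_n^p=\sum_{k=1}^n(D_k-Z_k^p)$. Then $(R^p_{im})_{i\ge0}$ is a martingale for $(\mathcal G_{im})$ with stationary differences, and $N(R_m^p)\le4^{-p}\sqrt m$ by (8). Incomplete blocks are negligible, because square integrability and the Borel–Cantelli lemma give $\|D_k\|+\|Z_k^p\|=o(\sqrt k)$ a.s. Since $\ell_{im}\sim\sqrt m\,\ell_i$, Lemma 3 yields
$$E\limsup_n\|R_n^p\|/\ell_n\le6\cdot4^{-p}.$$

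By Markov's inequality, we can choose integers $0=n_1<n_2<\cdots$ such that, for $p\ge2$, $n_p$ is a multiple of $m_{p-1}m_p$ and
$$P\Big(\sup_{n\ge n_p}\|R_n^p\|/\ell_n>2^{-p}\Big)\le7\cdot2^{-p}. \tag{9}$$
Define $Z_k=Z_k^p$ for $n_p<k\le n_{p+1}$. This sequence consists of complete blocks, each independent of all earlier ones. It is therefore i.i.d. with law $\gamma$.

Put $R_n=\sum_{k=1}^n(D_k-Z_k)$. By (9) and the Borel–Cantelli lemma, almost surely, for all large $q$ and all $n>n_q$,
$$\|R_n-R_{n_q}\|\le\sum_{p\ge q:\ n_p<n}\big\|R^p_{n\wedge n_{p+1}}-R^p_{n_p}\big\|\le2\ell_n\sum_{p\ge q}2^{-p}.$$
Divide by $\ell_n$, let $n\to\infty$, and then let $q\to\infty$. This gives $\|R_n\|=o(\ell_n)$ a.s. ∎

The variables $Z_k$ are measurable functions of $(X_k)$ and $(U_k)$. The construction therefore works on any probability space carrying $(X_k)$, once independent uniform variables are adjoined.
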